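\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
\newcommand{\E}{\mathsf E}
\newcommand{\Ot}{\mathcal O^{\mathsf t}}
\newcommand{\OEn}{\mathcal O^{\mathsf E}}
\newcommand{\Sol}{\mathcal Sol^{\mathsf E}}
\newcommand{\DR}{\mathcal{DR}^{\mathsf E}}
\newcommand{\shom}{\mathcal Hom}
\newcommand{\rhom}{\mathsf R\mathcal Hom}
\newcommand{\rihom}{\mathsf R\mathcal Ihom}
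\newcommand{\dtens}{\otimes^{\mathsf D}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\good}{\mathrm{good}}
\newcommand{\indlim}{\mathop{\text{\rm``}\varinjlim\text{\rm''}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\title{On the reconstruction of coherent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann-Hilbert problem, coherent $\D$-modules, ind-sheaves, Peetre's theorem, small divisors}

\begin{document}

\begin{abstract}
D'Agnolo and Kashiwara reconstruct a holonomic system $\M$ from the ind-sheaf $\Phi(\M)$ of tempered solutions of $\M\boxtimes\D e^t$. We remove the holonomicity assumption on curves and on projective manifolds: the cohomology modules of any coherent complex, assumed good in the projective case, are functorially recovered from $\Phi(\M)$. On an arbitrary complex manifold we recover them up to $\OO$-torsion. We also prove that the original reconstruction morphism is invertible only for holonomic complexes, and that in dimension at least two $\Phi(\M)$ does not determine $\M$ in the derived category.
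\end{abstract}

\maketitle

\section*{Introduction}

Consider a complex manifold $X$, and the projective line $\PP$ with affine coordinate $t$. To a complex $\M$ of $\D_X$-modules, D'Agnolo and Kashiwara \cite{DK12} attach the complex of ind-sheaves $\Phi(\M)$ on $X\times\PP$ formed by the tempered solutions of $\M\boxtimes\D_\PP e^t$. They define a functor $\Psi$ in the other direction, and show that
\begin{equation}\label{eq:unit}
\M\longrightarrow\Psi(\Phi(\M))
\end{equation}
is an isomorphism when $X$ is a curve and $\M$ is holonomic.

They lifted the restriction on the dimension in \cite{DK16}. That paper uses a variant of $\Phi$, the enhanced solutions, and points out that its arguments also apply on $X\times\PP$. A refinement is given in \cite{KS16}. These results rest on the structure theory of meromorphic connections, and they reconstruct holonomic systems only.

Our subject is coherent systems, whose solutions may depend on arbitrary functions. Prosmans and Schneiders \cite{PS00} recover $\D_X^\infty\otimes_{\D_X}\M$ from the holomorphic solutions together with their topology. This extends Ishimura's description \cite{Ish78} of the continuous endomorphisms of $\OO_X$. Wiersig \cite{Wie25,Wie26} has $p$-adic analogues, which use a topology or a filtration. The object $\Phi(\M)$ carries neither.

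We show that it nevertheless determines the module. When $X$ is a curve (\S\ref{se:curves}) or a projective manifold (\S\ref{se:proj}), we construct a functor $\Xi$ such that
\[
H^0\M\simeq\Xi(\Phi(\M))
\]
for every coherent complex $\M$, assumed good in the projective case. On any complex manifold, we recover $H^0\M$ up to $\OO_X$-torsion, and we recover formally integrable systems exactly (\S\ref{se:torsion}).

The change of functor cannot be avoided: \eqref{eq:unit} is an isomorphism only if $\M$ is holonomic (\S\ref{se:hol}). Nor can the passage to cohomology: every projective manifold of dimension at least two carries non-isomorphic good complexes with the same image by $\Phi$ (\S\ref{se:small}).

The main step (\S\ref{se:moderate}) says that a local operator on solutions which respects growth conditions is a meromorphic differential operator. No continuity is assumed. The proof applies an argument of Peetre \cite{Pee60} to the Cauchy data along a generic line (\S\ref{se:cauchy}). On a projective manifold, a Gaussian integral transform then removes all torsion.

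We leave open whether $\Phi(\M)$ determines every coherent module, torsion included, in dimension at least two outside the algebraic setting.

\section{Notations}

Our references are \cite{KS01} for ind-sheaves and \cite{Kas03,HTT08} for $\D$-modules. We write $n$ or $d_X$ for the dimension of $X$.

The categories $\Db_\coh(\D_X)$ and $\Db_\good(\D_X)$ consist of the bounded complexes with coherent and good cohomologies. The operations are $\dtens$, $\mathsf Df^*$, $\mathsf Df_*$, and $\mathbb D$ is the duality. If $X$ is projective, GAGA identifies $\Db_\good(\D_X)$ with the category of coherent algebraic complexes.

The fibre of an $\OO_X$-module at $x$ is $\M(x)=\M_x/\mathfrak m_x\M_x$. Torsion means $\OO_X$-torsion unless we say otherwise. A solution of a $\D_X$-module $\M$ is a $\D_X$-linear map $u\colon\M\to\OO_X$ on an open set. Recall that formal solutions at $x$ correspond to linear forms on $\M(x)$, by $u\mapsto u(\cdot)(x)$.

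Let $\Ot$ be the complex of tempered holomorphic functions, and let $\mathcal E^t=(\D_\PP e^t)(*\infty)$. The functors of \cite{DK12} are
\begin{align*}
\Phi(\M)&=\rhom_{\D_{X\times\PP}}(\M\boxtimes^{\mathsf D}\mathcal E^t,\Ot_{X\times\PP}),\\
\Psi(F)&=\mathsf R\mathrm{pr}_{1*}\rhom_{\mathrm{pr}_2^{-1}\D_\PP}\bigl(\mathrm{pr}_2^{-1}\mathcal E^t,\rhom(F,\Ot_{X\times\PP})\bigr).
\end{align*}
Exchanging the two $\rhom$'s gives
\begin{equation}\label{eq:adj}
\Hom(\M,\Psi(F))\simeq\Hom(F,\Phi(\M)),
\end{equation}
and \eqref{eq:unit} corresponds to the identity of $\Phi(\M)$.

\section{Review on enhanced solutions}

Let $\E^{\mathrm b}(X)$ be the category of enhanced ind-sheaves of \cite{DK16}. It has an inner hom $\rihom^+$, and hom functors $\rihom^\E$ and $\rhom^\E$ with values in ind-sheaves and in sheaves on $X$.

For $F\in\Db(\mathrm I\C_{X\times\PP})$, put $F^\E=i^!F[2]\in\E^{\mathrm b}(X)$, where $i\colon X\times\R_\infty\to X\times\PP$ is the embedding. By definition $\OEn_X=\Phi(\D_X)^\E$, so that
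\[
\Sol(\M):=\rhom_{\D_X}(\M,\OEn_X)\simeq\Phi(\M)^\E .
\]
For coherent $\M$ one has $\Sol(\M)\simeq\DR(\mathbb D\M)[-d_X]$, where $\DR$ is the enhanced de Rham functor.

We use the following results of \cite{DK16} and \cite[\S4]{KS16}.

\begin{theorem}\label{thm:known}
\textup{(i)} For a holonomic complex $\LL$, there is a functorial $\D_X$-linear isomorphism
\[
\LL\dtens\Ot_X\simeq\rihom^\E(\Sol(\LL),\OEn_X).
\]
In particular, $\LL\to\rhom^\E(\Sol(\LL),\OEn_X)$ is an isomorphism.

\textup{(ii)} Let $f\colon Z\to X$ and $f'\colon Z\to X'$ be morphisms of projective manifolds, and let $\LL$ be a good holonomic $\D_Z$-module. Then, functorially in $\N\in\Db_\good(\D_X)$,
\[
\DR\bigl(\mathsf Df'_*(\LL\dtens\mathsf Df^*\N)\bigr)\simeq
\E f'_*\rihom^+\bigl(\Sol(\LL),\E f^!\DR(\N)\bigr)[d_X-d_Z].
\]
\end{theorem}

Put $\sh K=\rhom^\E(\Sol(\OO_X),K)$. By (i), $\sh\Sol(\M)$ is the usual solution complex $\rhom_{\D_X}(\M,\OO_X)$.

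For a hypersurface $H$, possibly empty, put
\[
\OEn_X(*H)=\OO_X(*H)\dtens\OEn_X\simeq\rihom(\C_{X\setminus H},\OEn_X).
\]
Here and below, sheaves on $X$ are tacitly pulled back to $X\times\R_\infty$. A morphism $s\colon K\to\OEn_X(*H)$ induces a morphism of sheaves
\[
\bar s\colon H^0\sh K\longrightarrow\OO_X\quad\text{on }X\setminus H.
\]

\section{Cauchy problem along a line}\label{se:cauchy}

Let $\M$ be a coherent $\D$-module near $0\in\C^n$, with generators $e_1,\dots,e_p$. Let $\M_{\le k}$ be the filtration by the order that they define. In this section $X$ is a small polydisc centered at $0$, and all data are defined near its closure.

Let $\K$ be the field of meromorphic germs at $0$, and write
\[
M=\K\otimes_{\OO_{X,0}}\M_0=\K[\partial]^p/J.
\]
Call a non-zero constant vector field \emph{admissible} if its symbol is injective on $\gr_kM$ for $k\gg0$. A generic one is admissible, since it suffices to avoid the associated primes of $\gr M$ other than the irrelevant ideal. Choose linear coordinates $z=(z_1,z')$ with $\partial_1$ admissible.

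Order the monomials $a=\partial^\alpha e_\mu$ lexicographically by
\[
(|\alpha|,-\alpha_1,\alpha_2,\dots,\alpha_n,\mu),
\]
and put $|a|=|\alpha|$. A monomial is \emph{standard} if it is not the leading monomial of an element of $J$. Fix a finite Gr\"obner basis
\begin{equation}\label{eq:gb}
a_j-\sum_{a'<a_j}c_{j,a'}\,a'\qquad(c_{j,a'}\in\K)
\end{equation}
of $J$. The non-standard monomials are the $\partial^\gamma a_j$.

\begin{lemma}\label{lem:basis}
There is a holomorphic function $g\ne0$ such that, with $Y=g^{-1}(0)$, the following hold.

\textup{(i)} For each $k$, the standard monomials of degree $\le k$ form a basis of $\M_{\le k}(*Y)$ over $\OO_X(*Y)$.

\textup{(ii)} There is a decomposition of $\OO_X(*Y)[\partial_1]$-modules
\[
\M(*Y)=\T\oplus\bigoplus_{b\in B}\OO_X(*Y)[\partial_1]\,b .
\]
Here $\T$ is free of finite rank over $\OO_X(*Y)$, and the other summands are free over $\OO_X(*Y)[\partial_1]$. The set $B$ differs by finitely many elements from the set of standard monomials with $\alpha_1=0$.
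\end{lemma}

\begin{proof}
(i) Choose $g$ so that the elements \eqref{eq:gb} are defined and vanish in $\M(*Y)$. By division, the standard monomials of degree $\le k$ generate $\M_{\le k}(*Y)$. Their number is the generic rank of $\M_{\le k}$, so they form a basis.

(ii) Let the symbol $\xi_1$ of $\partial_1$ be injective on $\gr_kM$ for $k\ge k_0$. As in \cite{BS87}, if $a$ is standard and $|a|\ge k_0$, then $\partial_1a$ is standard. Indeed, suppose that $\partial_1a$ leads an element of $J$. By the choice of the order, the symbol of that element has the form $\xi_1P$. Then $P\in\gr J$, and its leading monomial is $a$, which is absurd.

Hence the standard monomials with $|\alpha|-\alpha_1>k_0$ are exactly the $\partial_1^jb$, where $j\ge0$ and $b$ is standard with $\alpha_1=0$ and $|b|>k_0$. The other standard monomials span a subspace $M'\supset M_{\le k_0}$, which is stable by $\partial_1$ and finitely generated over $\K[\partial_1]$. This ring is a principal ideal domain. So $M'$ is the direct sum of a free module and of a module of finite dimension over $\K$. The decomposition of $M'$ involves finitely many denominators, which we put into $g$.
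\end{proof}

We may replace $g$ by any non-zero multiple, and we assume $|g|\le1$. For $b\in B$, let $|b|$ be the least $k$ with $b\in M_{\le k}$.

The next lemma is Riquier's existence theorem \cite{Riq10}, with bounds that are polynomial near $Y$.

\begin{lemma}\label{lem:riq}
There is $N$ with the following property. Let $x\in X\setminus Y$, $\Lambda=N|g(x)|^{-N}$ and $0<r\le1$. For each standard monomial $a$, let $\ell_a$ be a number with $|\ell_a|\le|a|!\,r^{-|a|}$. Then there is a unique solution $u$ on $\{z\in X:\sum|z_i-x_i|<r/\Lambda\}$ with $u(a)(x)=\ell_a$ for all such $a$. It satisfies $|u(e_\mu)|\le\Lambda$.
\end{lemma}

\begin{proof}
The $\ell_a$ define a linear form $\ell$ on $\M(x)$, that is, a formal solution. Cauchy's inequalities give
\[
\sum_{a'}|\partial^\beta c_{j,a'}(x)|\le|\beta|!\,R^{1+|\beta|},
\]
where $R\ge1$ is a fixed constant times a fixed negative power of $|g(x)|$.

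Our order is lexicographic in linear forms. So there is a weight $w(\partial^\alpha e_\mu)=\sum w_i\alpha_i+\mu$, with integers $w_i\ge1$, such that $w(a')<w(a_j)$ for the finitely many terms of \eqref{eq:gb}. We claim that every monomial satisfies
\[
|\ell(a)|\le|a|!\,r^{-|a|}(2R)^{w(a)}.
\]
This holds for standard monomials. For $a=\partial^\gamma a_j$ we use induction on $w(a)$ and the relation
\[
\ell(a)=\sum_{a'}\sum_{\beta\le\gamma}\binom\gamma\beta\,\partial^\beta c_{j,a'}(x)\,\ell(\partial^{\gamma-\beta}a').
\]
If $|\beta|=l$, the monomial $\partial^{\gamma-\beta}a'$ has degree at most $|a|-l$ and weight at most $w(a)-1-l$. Moreover
\[
\sum_{|\beta|=l}\binom\gamma\beta\,l!\,(|a|-l)!=\binom{|\gamma|}l\,l!\,(|a|-l)!\le|a|!\,.
\]
Thus $|\ell(a)|\le|a|!\,r^{-|a|}(2R)^{w(a)}\sum_{l\ge0}2^{-1-l}$, which is the claim.

Choose $w_0$ with $w(a)\le w_0(|a|+1)$ for all $a$, and put $R_0=(2R)^{w_0}$. The series $\sum_\alpha\ell(\partial^\alpha e_\mu)(z-x)^\alpha/\alpha!$ is dominated by $R_0\sum_k(R_0\sum_i|z_i-x_i|/r)^k$. It is enough to take $\Lambda\ge2R_0$.
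\end{proof}

Let $C=X\cap\{z'=c\}$ be a line not contained in $Y$, and put $\M_C=\OO_C\otimes_{\OO_X}\M$. Let $\Omega$ be a relatively compact subanalytic open subset of $C$, disjoint from $Y$. Put $\rho=\min(1,\operatorname{dist}(\cdot,\partial\Omega))$. On $\Omega$, the function $|g|$ is bounded below by a constant times a power of $\rho$.

Let $\LL$ be the inverse image by $z_1$ of a meromorphic connection $\LL_C$ on $C$ with poles in $C\cap Y$. We measure its sections in a fixed meromorphic frame.

\begin{proposition}\label{pro:ext}
Let $v\colon\M_C\to\LL_C$ be a $\D_C$-linear map on $\Omega$. Assume that $v$ is bounded on a basis of $\T$, and that $|v(b)|=O(|b|!\,\rho^{-|b|})$ uniformly in $b\in B$. Then, for $N$ large, $v$ is induced by a unique $\D_X$-linear map $u\colon\M\to\LL$ on
\[
U=\{z_1\in\Omega,\ |z'-c|<\rho(z_1)^N/N\},
\]
and the $u(e_\mu)$ have polynomial growth at $\partial U$.
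\end{proposition}

\begin{proof}
Let $x\in\Omega$ and $r=\rho(x)^{N_1}/N_1$, with $N_1$ large and independent of $x$. Consider the disc of radius $r$ around $x$. By Gronwall's inequality, $\LL_C$ has a flat frame on this disc whose matrix and inverse matrix have norm at most $2$.

On the same disc, every standard monomial $a$ with $\alpha_1=0$ satisfies
\[
|v(a)|\le N_2\,\rho(x)^{-N_2}\,|a|!\,r^{-|a|},
\]
with $N_2$ independent of $x$ and $a$. For $a\in B$ this follows from the hypothesis. The finitely many other $a$ are $\OO_X(*Y)[\partial_1]$-combinations of elements of $B$ and of the basis of $\T$.

Cauchy's inequalities extend this bound, at the point $x$, to all standard monomials. Apply Lemma~\ref{lem:riq} to the components of $v(\cdot)(x)$ in the flat frame. We get a solution on a ball around $x$ of radius $\rho(x)^N/N$, bounded by $N\rho(x)^{-N}$ on the generators. These solutions glue, because each one sends $e_\mu$ to
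\[
\sum_{\alpha'}v(\partial_{z'}^{\alpha'}e_\mu)(z_1)\,(z'-c)^{\alpha'}/\alpha'!\,.\qedhere
\]
\end{proof}

For $N$ large, $U$ is subanalytic, relatively compact in $X$, and disjoint from $Y$. A function of polynomial growth on $U$ restricts to one of polynomial growth on $\Omega$.

\section{Moderate operators}\label{se:moderate}

Let $\M$ be a coherent $\D_X$-module and $\cS$ its sheaf of solutions. Let $H$ be a hypersurface, and let $\sigma\colon\cS\to\OO_X$ be a $\C$-linear morphism of sheaves on $X\setminus H$.

Let $\LL$ be a flat meromorphic connection on an open set $X'\subset X$, with poles on $D$ and free over $\OO_{X'}(*D)$. Outside $D\cup H$, applying $\sigma$ to the components in a flat frame defines
\[
\sigma_\LL\colon\shom_{\D_X}(\M,\LL)\longrightarrow\LL .
\]
Let $U$ be a relatively compact subanalytic open subset of $X'$, disjoint from $D\cup H$. A section of $\LL$ on $U$ is \emph{tempered} if it has polynomial growth at $\partial U$ in a meromorphic frame. A $\D$-linear map $\M\to\LL$ on $U$ is tempered if it sends the local sections of $\M$ near $\overline U$ to tempered sections.

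We call $\sigma$ \emph{moderate} if $\sigma_\LL$ sends tempered maps to tempered sections, for all such $\LL$ and $U$.

\begin{lemma}\label{lem:mod}
For any $s\colon\Sol(\M)\to\OEn_X(*H)$, the operator $\bar s$ is moderate.
\end{lemma}

\begin{proof}
Work on $X'$, and put $K=\C_U\otimes\Sol(\LL)$. Theorem~\ref{thm:known}~(i) gives
\[
\rhom^\E(K,\OEn_X(*H))\simeq\rhom^\E(K,\OEn_X)\simeq\rhom(\C_U,\LL\dtens\Ot_X).
\]
This complex lies in degrees $\ge0$, and its $H^0$ consists of the tempered sections of $\LL$ on $U$. Hence $\Hom(K,\Sol(\M))$ is the space of tempered maps $\M\to\LL$ on $U$, and composition with $s$ sends them to tempered sections. This composition is $\bar s_\LL$, as one checks locally on $U$, where $\LL$ is a sum of copies of $\OO_X$.
\end{proof}

The next lemma adapts the argument of \cite{Pee60}.

\begin{lemma}\label{lem:peetre}
Let $E$ be a Banach space, $\Delta\subset\C$ a disc centered on $\R$, and $I=\Delta\cap\R$. Let $\theta\colon\OO_\Delta(E)\to\OO_\Delta$ be a linear morphism of sheaves. Assume that $\theta$ sends bounded functions on $\Delta\setminus I$ to functions of polynomial growth. Then there are an open interval $I'\subset I$ and an integer $k$ such that $\theta(h)(x)=0$ whenever $x\in I'$ and the germ $h$ vanishes to order $>k$ at $x$.
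\end{lemma}

\begin{proof}
For $f\in C_c^\infty(I;E)$, consider the Cauchy transform
\[
\tilde f(z)=\frac1{2\pi i}\int\frac{f(y)}{y-z}\,dy .
\]
It is bounded on $\Delta\setminus I$ and continuous up to $I$ from each side, with jump $f$. So $\theta(\tilde f)$ has boundary values in distributions. Let $Pf$ be its jump.

Suppose that $f$ agrees near $x$ with a holomorphic germ $h$. Then $\tilde f-1_{\{\IM z>0\}}h$ extends holomorphically near $x$, and so $Pf=\theta(h)$ near $x$. In particular, $P$ does not increase supports.

We claim that, for some interval $I'$ and some $j$,
\begin{equation}\label{eq:peetre}
|\langle Pf,\psi\rangle|\le4^j\|f\|_{C^j}\|\psi\|_{C^j}
\end{equation}
for all $f\in C_c^\infty(I';E)$ and $\psi\in C_c^\infty(I')$. If not, take disjoint intervals $I_j$ in a compact subset of $I$. Choose $f_j$ and $\psi_j$ supported in $I_j$, of $C^j$-norm $2^{-j}$, with $|\langle Pf_j,\psi_j\rangle|>1$. Then $f=\sum f_j$ is smooth, and $\langle Pf,\psi_j\rangle=\langle Pf_j,\psi_j\rangle$. This is absurd, since $Pf$ is a distribution and $\psi_j\to0$ in $C_c^\infty(I)$.

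Let $h$ vanish to order $\ge2j+2$ at $x\in I'$. Take test functions $\chi,\psi$ with $\int\psi=1$ and $\chi=1$ near the support of $\psi$. Apply \eqref{eq:peetre} to $\chi((y-x)/\varepsilon)h(y)$ and $\varepsilon^{-1}\psi((y-x)/\varepsilon)$. As $\varepsilon\to0$, the left side tends to $|\theta(h)(x)|$. The right side is $O(\varepsilon^{j+2}\varepsilon^{-j-1})$.
\end{proof}

\begin{theorem}\label{thm:peetre}
Let $\sigma$ be moderate. Near any point of $X$, there are a holomorphic function $\varphi\ne0$ and a section $m$ of $\M$ such that $\varphi\,\sigma(u)=u(m)$ for every local solution $u$ outside $H$.
\end{theorem}

\begin{proof}
Use the setting of \S\ref{se:cauchy}, with $Y\supset H$. Let $A_k$ be the set of $x\in X\setminus Y$ such that $\sigma(u)(x)=0$ for all $u\in\cS_x$ with $u(\M_{\le k})(x)=0$.

\smallskip
(a) \emph{Every non-empty open set contains a non-empty open set in which some $A_k$ is dense.}

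Let $C$ be a line as in \S\ref{se:cauchy}. Let $\Delta$ be a disc with closure in $C\setminus Y$, and $I$ its horizontal diameter. Put $E=\ell^\infty(B)$. Let $h=(h_b)$ be a bounded $E$-valued holomorphic function on a subanalytic open set $\Omega\subset\Delta$. Its derivatives satisfy $|h_b^{(|b|)}|=O(|b|!\,\rho^{-|b|})$. Proposition~\ref{pro:ext} gives a tempered solution $u_h$ with
\[
u_h(\T)|_C=0,\qquad u_h(b)|_C=h_b^{(|b|)}\quad(b\in B).
\]
Since $\sigma$ is moderate, $\theta(h)=\sigma(u_h)|_C$ satisfies the hypothesis of Lemma~\ref{lem:peetre}. Let $I'$ and $k$ be given by that lemma, and increase $k$ so that $\T\subset\M_{\le k}(*Y)$. We show that $I'\subset A_k$.

Let $x\in I'$ and $u\in\cS_x$ with $u(\M_{\le k})(x)=0$. The values of $u$ on a basis of $\T$ solve a linear differential equation along $C$ and vanish at $x$. So $u(\T)|_C=0$.

On a neighborhood of $x$ we have $|u(b)|=O(|b|!\,R^{|b|})$ for some $R$. Let $h_b$ be the $|b|$-fold primitive of $u(b)|_C$ from $x$. Then $|h_b|=O((R|z_1-x_1|)^{|b|})$. So $h=(h_b)$ is an $E$-valued holomorphic germ, and $u=u_h$. The derivative $h_b^{(j)}(x)$ vanishes for $j<|b|$. For $|b|\le j\le k$ it equals $u(\partial_1^{j-|b|}b)(x)=0$. Hence $h$ vanishes to order $>k$, and $\sigma(u)(x)=\theta(h)(x)=0$.

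Thus every segment in $X\setminus Y$ parallel to the $\RE z_1$-axis contains a segment lying in some $A_k$. We may take its endpoints to have rational $\RE z_1$-coordinates. Baire's theorem in the remaining real coordinates gives (a).

\smallskip
(b) \emph{On $X\setminus Y$, one has $\sigma(u)=u(m)$ for a section $m$ of some $\M_{\le k}$.}

Let $G\subset X\setminus Y$ be the open set where $\sigma$ is locally given by a section $m$ of $\M$. By Lemma~\ref{lem:riq}, this section is unique. More precisely, each $x_0\in X\setminus Y$ is the center of a ball $W$ such that $\cS(W)$ maps onto $\M_{\le k}(x)^*$ for all $x\in W$ and all $k$.

Suppose that $A_k$ is dense in an open set. Shrink that set so that some solutions $u_i$ form a frame of the dual of $\M_{\le k}$ on it, and define $m$ by $u_i(m)=\sigma(u_i)$. Let $u$ be a local solution and $x\in A_k$. Subtracting a constant combination of the $u_i$ from $u$, we find $\sigma(u)(x)=u(m)(x)$. By continuity, $\sigma(u)=u(m)$. So $G$ is dense, by (a).

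Now take $x_0$ and $W$ as above. Choose $k$ such that $m$ lies in $\M_{\le k}$ on a non-empty open set $W'\subset W\cap G$. Choose $u_i\in\cS(W)$ forming a frame of the dual of $\M_{\le k}$ at $x_0$. They form a frame on the complement $W_0\ni x_0$ of a hypersurface of $W$. Define $m_0$ on $W_0$ by $u_i(m_0)=\sigma(u_i)$.

For $u\in\cS(W)$, the identity $\sigma(u)=u(m_0)$ holds on $W'\cap W_0$, and hence on the connected set $W_0$. By the choice of $W$, this gives $m_0=m$ on $G\cap W_0$. That set is dense in $W_0$, so $\sigma(u)=u(m_0)$ for every local solution on $W_0$. Thus $x_0\in G$.

We have shown that $G=X\setminus Y$. The coordinates of $m$ in the standard basis are holomorphic on this connected set, so all but finitely many vanish.

\smallskip
(c) \emph{The coordinates of $m$ are meromorphic on each line $C\not\subset Y$.}

Write $m|_C=\tau+\sum P_bb$ on $C\setminus Y$. Here $\tau$ is a section of $\T_C$, the $P_b$ are differential operators, and the sum is finite. Let $\Omega$ be a small punctured disc around a point of $C\cap Y$.

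First apply Proposition~\ref{pro:ext} with $\LL_C=\T_C$ and $v$ the projection. Then $\sigma_\LL(u)=u(m)$ is tempered and restricts to $\tau$. So $\tau$ is meromorphic.

Next take $\LL$ trivial, $v(b)=z_1^j$ for one $b$, and $v=0$ on the other summands. This shows that $P_b(z_1^j)$ is meromorphic for every $j\ge0$. So $P_b$ has meromorphic coefficients.

\smallskip
(d) \emph{The section $m$ is meromorphic at $0$.}

Let $f\in\OO(X\setminus Y)$ be a coordinate of $m$. Choose a second admissible direction whose line through $0$ is not contained in $Y$. Steps (a)--(c) for this direction produce the same $m$, by uniqueness. Changes of basis are meromorphic. So, near $0$, $f$ is meromorphic on all lines in the new direction, except for a proper analytic set of lines.

In the new coordinates, choose a polydisc $\Delta\times W$ with $g\ne0$ on $\partial\Delta\times W$. By Baire's theorem, there is $j$ such that $g^jf(\cdot,c)$ is holomorphic on $\overline\Delta$ for a somewhere dense set of $c\in W$. The Cauchy integral of $g^jf$ over $\partial\Delta$ is holomorphic on $\Delta\times W$. It agrees with $g^jf$ on a somewhere dense set, and hence extends it.

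Therefore $g^jm$ comes from a section of $\M$ for $j$ large, and we take $\varphi=g^j$. The required identity extends from $X\setminus Y$ to $X\setminus H$ by continuity.
\end{proof}

\section{Reconstruction up to torsion}\label{se:torsion}

Let $X$ be any complex manifold, and let $\M\in\Db_\coh(\D_X)$. A local section $m$ of $H^0\M$ is locally a morphism $\D_X\to\M$. It induces $\Sol(\M)\to\OEn_X$, and hence an operator $\bar m$ on $H^0\sh\Sol(\M)$.

\begin{proposition}\label{pro:cx}
\textup{(i)} A germ $m$ satisfies $\bar m=0$ if and only if it is torsion.

\textup{(ii)} Let $s\colon\Sol(\M)\to\OEn_X(*H)$. Near any point of $X$, one has $\varphi\bar s=\bar m$ for a holomorphic function $\varphi\neq0$ and a section $m$ of $H^0\M$.
\end{proposition}

\begin{proof}
Represent $\M$ locally by a complex $(\mathcal P^\bullet,d)$ of finite free modules, and put $\M'=\mathcal P^0/d\mathcal P^{-1}$. There is a morphism $\M\to\M'$, and $H^0\M$ is the kernel of $d\colon\M'\to\mathcal P^1$. The sheaf $H^0\sh\Sol(\M)$ is the quotient of the solutions of $\M'$ by those which factor through $\mathcal P^1$.

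A torsion germ is killed by all solutions. A germ which is not torsion is non-zero in $\M'(*Y)$, and Lemma~\ref{lem:riq} gives solutions at nearby points which do not kill it. This proves (i).

For (ii), compose $s$ with $\Sol(\M')\to\Sol(\M)$. Lemma~\ref{lem:mod} and Theorem~\ref{thm:peetre} give $\varphi$ and $m\in\M'$ with $\varphi\bar s(u)=u(m)$. Then all solutions of the free module $\mathcal P^1$ kill $dm$. So $dm=0$.
\end{proof}

For $F\in\Db(\mathrm I\C_{X\times\PP})$, let $\Psi^\flat(F)$ be the image of the $\D_X$-linear map
\[
H^0\rhom^\E(F^\E,\OEn_X)\longrightarrow\shom_\C(H^0\sh F^\E,\OO_X),\qquad s\mapsto\bar s .
\]

\begin{theorem}\label{thm:torsion}
For $\M\in\Db_\coh(\D_X)$, the natural morphism
\[
H^0\M\longrightarrow\Psi^\flat(\Phi(\M))
\]
has torsion kernel and cokernel. It is an isomorphism if $\M$ is a module which locally has a good filtration with locally free graded pieces.
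\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{pro:cx}.

In the second case $\M$ has no torsion, and it defines a formally integrable analytic equation. By the Cartan--K\"ahler theorem in the form of \cite{Gol67}, every linear form on a fibre $\M_{\le k}(x)$ comes from a germ of solution. Suppose that $\varphi\bar s=\bar m$ near $x$, with $m\in\M_{\le k}$. Choose solutions $u_i$ forming a frame of the dual of $\M_{\le k}$. Each $u_i(m)=\varphi\bar s(u_i)$ is divisible by $\varphi$, and hence so is $m$.
\end{proof}

\section{Reconstruction on curves}\label{se:curves}

Let $X$ be a complex curve. For a real analytic arc $\gamma$, a local section of $H^0\rhom^\E(F^\E,\OEn_X)$ induces a morphism of sheaves
\[
\mathcal H^1_\gamma(\sh F^\E)\longrightarrow\mathcal H^1_\gamma\OO_X ,
\]
whose target is the sheaf of hyperfunctions. Let $\Xi(F)$ be the quotient of $H^0\rhom^\E(F^\E,\OEn_X)$ by the sections for which all these morphisms vanish.

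\begin{theorem}\label{thm:curve}
For every $\M\in\Db_\coh(\D_X)$, the natural morphism $H^0\M\to\Xi(\Phi(\M))$ is an isomorphism.
\end{theorem}

\begin{proof}
The ring $\D_{X,x}$ is a hereditary noetherian domain. So, near $x$, the complex $\M$ is a finite direct sum of shifts of holonomic modules and of direct summands of finite free modules.

A non-zero operator is surjective on the holomorphic functions on a small half-disc at $x$. So the module $Q=(\mathcal H^1_\gamma\OO_X)_x$ is divisible. If $T$ is a holonomic $\D_{X,x}$-module, then $\mathrm{Ext}^1(T,\D_{X,x})$ is a $\D_{X,x}$-torsion module, and
\[
\mathrm{Ext}^1(T,Q)\simeq\mathrm{Ext}^1(T,\D_{X,x})\otimes_{\D_{X,x}}Q=0 .
\]
Thus $Q$ is injective, as is classical. It follows that
\begin{equation}\label{eq:hyp}
\mathcal H^1_\gamma(\sh\Sol(\M))\simeq\shom_{\D_X}(H^0\M,\mathcal H^1_\gamma\OO_X).
\end{equation}

Let $m$ be a non-zero germ of $H^0\M$ at $x$. If $\D_Xm$ is supported at $x$, it maps onto the module generated by the delta function. Otherwise it has non-zero holomorphic solutions at points arbitrarily close to $x$. In both cases we get a germ of hyperfunction solution which does not kill $m$, and it extends to $H^0\M$. So our morphism is injective.

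Surjectivity can be checked on the summands. For holonomic complexes it follows from Theorem~\ref{thm:known}~(i). For $\D_X[k]$ with $k\ne0$, the target vanishes by \eqref{eq:hyp}. For $\D_X$, the morphism $\sh s=\bar s\colon\OO_X\to\OO_X$ determines the class of $s$, and it is a differential operator by Theorem~\ref{thm:torsion}.
\end{proof}

\section{Reconstruction on projective manifolds}\label{se:proj}

Let $X$ be a closed submanifold of a projective space. We regard good $\D_X$-modules as algebraic.

Following Jouanolou \cite{Jou73}, let $\widetilde X$ be the variety of pairs formed by a point of $X$ and a hyperplane not containing it. It is affine, and $\pi\colon\widetilde X\to X$ is a Zariski locally trivial bundle of affine spaces. Choose a closed embedding $\widetilde X\subset\C^r$, and define
\[
\iota\colon\widetilde X\longrightarrow\C^{2r},\qquad x\mapsto(x,y),\quad y_i=x_i^2 .
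\]
Let $V$ be the dual space, with coordinates $(v,w)$, and let $A$ be its Weyl algebra. Let $\overline V$ be its projective completion, and $H$ the hyperplane at infinity.

Let $\widehat\M$ be the Fourier transform of $\mathsf D\iota_*\mathsf D\pi^*\M$. It is a complex of $A$-modules on which $x_i$ and $y_i$ act as $\partial_{v_i}$ and $\partial_{w_i}$. The functor $\M\mapsto\widehat\M$ is exact, and it sends good modules to finitely generated ones.

Let $I\subset\C[\partial_v,\partial_w]$ be the ideal of $\iota(\widetilde X)$. For an $A$-module $Q$, let $\Gamma_IQ$ be the submodule of elements killed by a power of $I$. Define a $\D_X$-module $\kappa(Q)$ as follows. The inverse Fourier transform and Kashiwara's equivalence turn $\Gamma_IQ$ into a $\D_{\widetilde X}$-module. Take the direct image by $\pi$ of its sections which are flat along the fibres, and analytify. For a good module $\M$ we have
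\[
\Gamma_I\widehat\M=\widehat\M,\qquad\kappa(\widehat\M)\simeq\M .
\]

The ideal $I$ contains the heat operators $\partial_{w_i}-\partial_{v_i}^2$. This is the reason for the quadratic embedding.

\begin{lemma}\label{lem:heat}
If $Q=\Gamma_IQ$, then $Q$ has no $\C[V]$-torsion.
\end{lemma}

\begin{proof}
Otherwise, the annihilator in $\C[V]$ of some $q\in Q$ is a non-zero prime $\mathfrak p$. Let $Q_j\subset Q_{\mathfrak p}$ be the part killed by $\mathfrak p^{j+1}$. Let $\nu\ne0$ be the normal space to the zero set of $\mathfrak p$ at its generic point. By Kashiwara's equivalence,
\[
\bigoplus_jQ_j/Q_{j-1}\simeq\operatorname{Sym}(\nu)\otimes Q_0
\]
over the residue field of $\mathfrak p$. A vector field $\partial$ acts there as multiplication by its class $[\partial]\in\nu$.

The element $(\partial_{w_i}-\partial_{v_i}^2)^jq$ vanishes for $j$ large. Its class in degree $2j$ is $\pm[\partial_{v_i}]^{2j}\otimes q$, so $[\partial_{v_i}]=0$. Then $\partial_{v_i}$ preserves each $Q_j$, and the class of the same element in degree $j$ is $[\partial_{w_i}]^j\otimes q$. So $[\partial_{w_i}]=0$ as well. But these classes span $\nu$.
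\end{proof}

\begin{lemma}\label{lem:theta}
There is a functor $\Theta\colon\E^{\mathrm b}(X)\to\E^{\mathrm b}(\overline V)$ such that, functorially in $\M\in\Db_\good(\D_X)$,
\[
\Theta(\Sol(\M))\simeq\rhom_A\bigl(\widehat\M,\OEn_{\overline V}(*H)\bigr).
\]
\end{lemma}

\begin{proof}
Let $Z$ be a smooth projective compactification of $\widetilde X\times V$, whose boundary is a divisor, such that the projections extend to $f\colon Z\to X$ and $f'\colon Z\to\overline V$. Let $\LL$ be the connection generated by $e^{\pm(x\cdot v+y\cdot w)}$, with poles on the boundary.

The Fourier transform is the integral transform with exponential kernel \cite{KL85}. Duality commutes with $\mathsf D\pi^*$ and $\mathsf D\iota_*$, and it changes the sign in the Fourier transform. So, for the right sign, $\mathsf Df'_*(\LL\dtens\mathsf Df^*\mathbb D\M)$ is a shift of the analytification of $j_*\mathbb D\widehat\M$, where $j\colon V\to\overline V$ is the embedding. The enhanced de Rham complex of the latter is a shift of the right side of the statement. Now apply Theorem~\ref{thm:known}~(ii) to $\N=\mathbb D\M$.
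\end{proof}

For $F\in\Db(\mathrm I\C_{X\times\PP})$, put $K=\Theta(F^\E)$. Let $G(F)$ be the image of the $A$-linear map
\[
\Hom\bigl(K,\OEn_{\overline V}(*H)\bigr)\longrightarrow\Hom_\C(H^0\sh K|_V,\OO_V),\qquad s\mapsto\bar s ,
\]
and set $\Xi(F)=\kappa(G(F))$.

\begin{theorem}\label{thm:proj}
There is an isomorphism $H^0\M\simeq\Xi(\Phi(\M))$, functorial in $\M\in\Db_\good(\D_X)$.
\end{theorem}

\begin{proof}
Put $Q=H^0\widehat\M$ and $G=G(\Phi(\M))$. Lemma~\ref{lem:theta} gives a natural $A$-linear map $Q\to G$. It is injective by Lemma~\ref{lem:heat} and Proposition~\ref{pro:cx}~(i).

Extend $\widehat\M$ to a coherent algebraic complex $\N$ on $\overline V$. There is a morphism $\Sol(\N)\to K$ which is invertible on $V$. By Proposition~\ref{pro:cx}, an element $\bar s$ of $G$ is given, near each point of $\overline V$, by a unique meromorphic section of $H^0\N$.

The coordinates of these sections in a basis of $\C(V)\otimes_{\C[V]}Q$ glue to meromorphic functions on $\overline V$, almost all zero. Such functions are rational. So $\varphi\bar s\in Q$ for a non-zero polynomial $\varphi$. In other words, $G/Q$ is a torsion $\C[V]$-module.

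Lemma~\ref{lem:heat}, applied to $(\Gamma_IG)/Q$, now gives $\Gamma_IG=Q$. Hence $\kappa(G)=\kappa(Q)\simeq H^0\M$.
\end{proof}

Applying Theorems~\ref{thm:curve} and~\ref{thm:proj} to all shifts, we get:

\begin{corollary}\label{cor:iso}
Let $\M$ and $\N$ be coherent complexes on a curve, or good complexes on a projective manifold. If $\Phi(\M)\simeq\Phi(\N)$, then $H^k\M\simeq H^k\N$ for all $k$.
\end{corollary}

\section{A criterion for holonomicity}\label{se:hol}

Let $X$ be any complex manifold, and let $x\in X$. Put $\B_x=\D_X/\D_X\mathfrak m_x$ and $L=\Phi(\B_x[-n])$. The Koszul resolution gives
\begin{equation}\label{eq:fibre}
\Hom(\B_x[-n],\M)\simeq H^0(\C_x\otimes^{\mathsf L}_{\OO_X}\M).
\end{equation}
By the direct image formula and the computation of $\Phi(\OO)$ in \cite[\S4]{DK12}, $L$ is the direct image from $\{x\}\times\PP$ of
\[
\rihom\bigl(\C_{\{t\ne\infty\}},\indlim_{c\to+\infty}\C_{\{\RE t<c\}}\bigr).
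\]

Let $F$ be an $\R$-constructible complex on $X\times\PP$ with compact support. For $c\gg0$, the half-plane $\{x\}\times\{\RE t\ge c\}$ is cut by finitely many disjoint graphs $\IM t=\gamma_j(\RE t)$, of polynomial growth, such that $F$ has locally constant cohomology on each graph and on each band. Thus $F$ is topologically a product over $[c,+\infty)$. The finite-dimensional space
\[
\mathsf h(F)=H^2_c(\{x\}\times\{\RE t\le c\};F)
\]
is therefore independent of $c\gg0$.

An ind-$\R$-constructible complex is a filtrant limit $\indlim F_i$ of such complexes, with common bounds on the degrees (see \cite[\S7.1]{KS01}). This applies to $\Phi(\M)$ for $\M$ coherent, since $\Phi(\M)$ is locally obtained from $\Ot_{X\times\PP}$ by finitely many shifts and cones.

\begin{lemma}\label{lem:dual}
For $F=\indlim F_i$ as above,
\[
\Hom(F,L)\simeq\varprojlim\Hom(F_i,L)\simeq\bigl(\varinjlim\mathsf h(F_i)\bigr)^* .
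\]
\end{lemma}

\begin{proof}
On $\C$, the Verdier dual of $\C_{\{\RE t\le c\}}$ is $\C_{\{\RE t<c\}}[2]$. Hence
\[
\Hom(F_i,L)\simeq\varinjlim_c\Hom(F_i|_{\{x\}\times\C},\C_{\{\RE t<c\}})\simeq\mathsf h(F_i)^*,
\]
and likewise for all shifts. The dual of a filtrant inductive system of vector spaces has no higher projective limits. So the spectral sequence $\varprojlim^a\Hom(F_i,L[b])\Rightarrow\Hom(F,L[a+b])$ degenerates.
\end{proof}

\begin{theorem}\label{thm:hol}
Let $\M\in\Db_\coh(\D_X)$. If \eqref{eq:unit} is an isomorphism, then $\M$ is holonomic.
\end{theorem}

\begin{proof}
By \eqref{eq:adj} and \eqref{eq:fibre},
\[
H^k(\C_x\otimes^{\mathsf L}_{\OO_X}\M)\simeq\Hom(\Phi(\M[k]),L).
\]
The left side has at most countable dimension, because $\M$ is coherent. The right side is the dual of a vector space, so its dimension is finite or uncountable. Thus all derived fibres of $\M$ are finite-dimensional.

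In the algebraic case this implies holonomicity \cite[Theorem~3.3.1]{HTT08}. In the analytic case we use \cite[Theorem~3.1]{Kas78}: if a coherent module is holonomic outside a closed analytic set $\Sigma$, then its image by $\mathsf R\Gamma_{[X\setminus\Sigma]}$ is holonomic.

Let $\Sigma$ be the closed analytic set where $\M$ is not holonomic. Suppose that it is not empty, and work near one of its smooth points. Then $\mathsf R\Gamma_{[X\setminus\Sigma]}\M$ is holonomic, so $\mathsf R\Gamma_{[\Sigma]}\M$ is coherent. It is thus the direct image of some $\N\in\Db_\coh(\D_\Sigma)$, whose derived fibres are shifts of those of $\M$.

By Lemma~\ref{lem:basis}~(i), the $H^k\N$ are $\OO_\Sigma$-free on a non-empty open subset of $\Sigma$. Their ranks are finite, so they are holonomic there. Then $\M$ is holonomic at some point of $\Sigma$, a contradiction.
\end{proof}

\section{Small divisors}\label{se:small}

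We end with an example which shows that Corollary~\ref{cor:iso} cannot be strengthened to an isomorphism of complexes.

\begin{theorem}\label{thm:small}
Let $X$ be a projective manifold of dimension $n\ge2$. There are $\N,\N'\in\Db_\good(\D_X)$ with $\Phi(\N)\simeq\Phi(\N')$ and $\N\not\simeq\N'$.
\end{theorem}

The reason is that $\Phi$ only sees formal solutions whose coefficients obey a fixed growth bound. A classical small divisor equation violates any such bound.

Fix $x\in X$, and rational functions $z_1,\dots,z_n$ which identify a neighborhood of $x$ with the unit ball, $x$ being the origin. For $N\ge1$ put
\begin{align*}
S_N&=\{t\in\C:\RE t\ge-N,\ |\IM t|\le(\RE t+N)^N\},\\
W_N&=\{(z,t):t\in\C,\ |z|<(2+|t|)^{-N}\},\\
T_N&=W_N\cap\{t\in S_N\},\qquad K_N=\C_{T_N}[-2].
\end{align*}
Note that $\mathsf h(K_N)=\C$.

\begin{lemma}\label{lem:detect}
Let $F$ be ind-$\R$-constructible, and let $F\to L$ be a non-zero morphism. Then its composite with some morphism $K_N\to F$ is non-zero.
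\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual}, we may assume that $F$ is $\R$-constructible with compact support. We must show that each $\eta\in\mathsf h(F)$ is the restriction of a class in
\[
\Hom(K_N,F)=H^2_{T_N}(W_N;F)
\]
for some $N$. Fix $c\gg0$ as in \S\ref{se:hol}, and put $F'=F\otimes\C_{X\times\operatorname{Int}S_N}$.

For $N$ large, $\eta$ comes from $H^2(\{x\}\times\{\RE t\le c\};F')$, and the graphs $\gamma_j$ lie in $\operatorname{Int}S_N$. Then $F'|_{\{x\}\times\C}$ is also a product over $[c,+\infty)$. So the class extends to $H^2(\{x\}\times\C;F')$.

It extends further to a subanalytic open neighborhood $W$ of $\{x\}\times\C$, namely its open star in the barycentric subdivision of a triangulation adapted to $F'$ and $\{x\}\times\C$. By \L ojasiewicz's inequality, $W\supset W_{N'}$ for some $N'\ge N$. Since $F'$ is supported on $X\times S_{N'}$ over $X\times\C$, we obtain a class in $H^2_{T_{N'}}(W_{N'};F)$, as required.
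\end{proof}

By \eqref{eq:adj} and Lemma~\ref{lem:dual}, $\Hom(\B_x[-n],\Psi(K_N))\simeq\C$. By \eqref{eq:fibre}, a morphism from a module $\M$ to $\Psi(K_N)$ thus induces a linear form $\ell$ on $\M(x)$.

\begin{lemma}\label{lem:bound}
There is a sequence $C_k\ge1$, depending only on the coordinates, with the following property. For every $\M$ and $N$, every such $\ell$, and every section $m$ of $\M$ on the ball, one has $\ell(\partial^\alpha m)=O(C_{|\alpha|})$.
\end{lemma}

\begin{proof}
Consider the distributions supported on $\overline{T_N}$, modulo those supported on $\overline{T_N}\setminus T_N$. They form a DFS space. The sections of $\Psi(K_N)$ on the ball are computed by a shift $Q_N^\bullet$ of the Koszul complex of $\partial_{\bar z_1},\dots,\partial_{\bar z_n},\partial_{\bar t},\partial_t-1$ on this space.

The derived fibre of $\Psi(K_N)$ at $x$ is computed by the Koszul complex of $z_1,\dots,z_n$ on $Q_N^\bullet$. This is a complex of DFS spaces whose $H^0$ is $\C$. By the open mapping theorem, its coboundaries in degree $0$ are closed. So the map sending a $0$-cocycle $q$ of $Q_N^\bullet$ to its class $[q]\in\C$ is continuous, and so is each $q\mapsto[\partial^\alpha q]$.

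The space of $0$-cocycles is a countable union of bounded sets. Enumerate these sets, for all $N$, as $D_0,D_1,\dots$, and put
\[
C_k=1+\max_{j\le k,\ |\alpha|=k}\ \sup_{q\in D_j}|[\partial^\alpha q]| .
\]
If $q$ represents the image of $m$, then $\ell(\partial^\alpha m)=[\partial^\alpha q]=O(C_{|\alpha|})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Choose an irrational $\lambda>0$ such that
\begin{equation}\label{eq:liou}
|p-\lambda q|<\frac1{(p+q)\,C_{p+q}}
\end{equation}
for infinitely many pairs of positive integers $p,q$. Such numbers form a residual set.

Let $\M$ be the algebraic module given near $x$ by generators $e_1,e_2$ and relations
\[
(z_1\partial_1-\lambda z_2\partial_2)e_1=\frac{z_1z_2}{(1-z_1)(1-z_2)}\,e_2,
\qquad\partial_ie_2=0\quad(1\le i\le n).
\]
It is defined on a Zariski open set containing the ball, and we extend it to a good module on $X$. It has the formal solution
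\[
e_1\mapsto\sum_{p,q\ge1}\frac{z_1^pz_2^q}{p-\lambda q},\qquad e_2\mapsto1 .
\]
So $e_2$ is non-zero in $\M(x)$. By \eqref{eq:fibre}, it defines a non-zero morphism $\epsilon\colon\B_x[-n]\to\M$.

Suppose that $\Phi(\epsilon)\colon\Phi(\M)\to L$ is not zero. By Lemma~\ref{lem:detect} and \eqref{eq:adj}, there is a morphism $\M\to\Psi(K_N)$ whose linear form satisfies $\ell(e_2)\ne0$. The relations give
\[
(p-\lambda q)\,\ell(\partial_1^p\partial_2^qe_1)=p!\,q!\,\ell(e_2)\qquad(p,q\ge1).
\]
Together with \eqref{eq:liou}, this contradicts Lemma~\ref{lem:bound}. Hence $\Phi(\epsilon)=0$.

Let $\N$ be the cone of $\epsilon$, and let $\N'=\M\oplus\B_x[1-n]$. Then $\Phi(\N)\simeq\Phi(\N')$. Since $n\ge2$, the triangle
\[
\M\longrightarrow\N\longrightarrow\B_x[1-n]\xrightarrow{\ +1\ }
\]
is the truncation triangle of $\N$. It does not split, because $\epsilon\ne0$. Therefore $\N\not\simeq\N'$.
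\end{proof}

\end{document}
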